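\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\def\ZZ{{\mathbf Z}}
\def\NN{{\mathbf N}}
\def\FF{{\mathbf F}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\begin{document}

\title{Limits of depth four circuits in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \emph{Mathematics Subject Classification}. Primary 68Q06;
Secondary 68Q17, 13A35.}

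\begin{abstract}
In characteristic zero, limits of depth three circuits of bounded top
fan-in can be computed exactly in polynomial size. We study limits of
depth four circuits of bounded top fan-in and arbitrary bottom fan-in
over an infinite field of positive characteristic. We prove that such
a limit has a circuit of polynomial size if its individual degrees are
bounded, and that it always has a circuit of constant depth and
quasi-polynomial size. We also prove that the top fan-in defines a
hierarchy with exponential gaps, which answers a question of Dutta and
Saxena in every positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the polynomials that are limits of sums of a
bounded number of products of sparse polynomials. Let $F$ be a field
and let $x=(x_1,\ldots,x_n)$. A \emph{$(k,s)$-approximation} of
$f\in F[x]$ is a relation
\begin{equation}\label{approx}
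\sum_{a=1}^k\prod_{b}g_{a,b}\in f+\epsilon F[[\epsilon]][x],
\qquad g_{a,b}\in F((\epsilon))[x],
\end{equation}
in which the products are finite and at most $s$ distinct monomials
appear in all the $g_{a,b}$ together. The left-hand side is a depth
four, or $\Sigma\Pi\Sigma\Pi$, circuit of top fan-in $k$, and $f$ is
its limit. If the circuit has size $s$, then (\ref{approx}) is a
$(k,s)$-approximation. The circuit has depth three if all $g_{a,b}$
have degree at most one. To \emph{deborder} $f$ is to find a small
circuit that computes it exactly. This is a special case of the
question whether the class VP is closed under limits, which goes back
to B\"urgisser \cite{Bur} and to Mulmuley and Sohoni \cite{MS}.

We begin with what is known in characteristic zero. Kumar \cite{Kum}
showed that every complex homogeneous polynomial is the limit of a
(possibly very large) depth three circuit of top fan-in two. Dutta,
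Dwivedi and Saxena \cite{DDS} proved that for fixed $k$, the limit of a
depth three circuit has an algebraic branching program of size
polynomial in the size of the circuit. They also treated the case when
the $g_{a,b}$ are sums of univariate polynomials. They asked whether
one can deborder depth four circuits in which the $g_{a,b}$ have
bounded degree, and whether depth three circuits of bounded top fan-in
can be debordered without increasing the depth. Dutta and Saxena
\cite{DS} then found an exponential gap between top fan-in $k$ and
$k+1$ for limits of depth three circuits. They asked whether there is
such a gap in depth four, again for $g_{a,b}$ of bounded degree. We
refer to \cite{DL} for a survey.

Suppose now that ${\rm char}(F)=p>0$. The arguments in \cite{DDS} and
\cite{DS} recover a function from its derivative, and so they do not
apply when $p$ is fixed and the degrees grow. The limits themselves are
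also different: Orzel \cite{Orz} showed that Kumar's theorem fails in
this setting. We prove three results, none of which restricts the
degrees of the $g_{a,b}$. We say that $f$ has \emph{individual degree}
at most $d$ if its degree in each variable is at most $d$.

\begin{thmA}
For every prime $p$ and all $k,d\geq 1$ there is a constant $c$ with
the following property. Let $F$ be an infinite field of characteristic
$p$, and let $f\in F[x_1,\ldots,x_n]$ have individual degree at most
$d$. If $f$ has a $(k,s)$-approximation, with $s\geq 2$, then $f$ is
computed by a circuit over $F$ of size at most $n^4s^c$.
\end{thmA}

In particular, a family of multilinear polynomials lies in VP if it is
a limit of polynomial size depth four circuits of bounded top fan-in.
Note that the bound does not depend on the number of factors in
(\ref{approx}). For a bound of this kind, the hypothesis on the
individual degree and the one on the characteristic are both necessary
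(see Example~\ref{sharp}).

\begin{thmB}
For every prime $p$ and every $k\geq 1$ there is $\gamma>0$ such that
the following holds for all large $m$. If the polynomial
$$P=\sum_{a=1}^{k+1}\prod_{b=1}^m(1+x_{a,b})$$
has a $(k,s)$-approximation over a field of characteristic $p$, then
$s\geq 2^{\gamma m}$.
\end{thmB}

Since $P$ has a depth three circuit of top fan-in $k+1$ and size
$O(km)$, this answers the question of Dutta and Saxena over every field
of positive characteristic. In their setting, where the $g_{a,b}$ have
bounded degree, only polynomially many monomials are available. Hence
for large $m$ there is no approximation of top fan-in $k$, of any size.

\begin{thmC}
Let $F$ be an infinite field of characteristic $p$, and let $f$ be the
limit of a depth four circuit of top fan-in $k$ and size $s\geq 2$.
Then $f$ is computed by a depth five circuit over $F$ of size at most
$2^{c(\log s)^{6k^2+1}}$, where $c$ depends only on $p$ and $k$. If the
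given circuit has depth three, then the new one can be taken of depth
three.
\end{thmC}

Thus the debordering problem in depth four is solved here, in positive
characteristic, for polynomials of bounded individual degree. For
arbitrary individual degree our bound is only quasi-polynomial, and we
obtain nothing new in characteristic zero. As far as we know, no
polynomial bound as in Theorem~A was available for arbitrary bottom
fan-in over any field, even for $k=2$ and multilinear $f$.

The proofs use the decomposition of the field of rational functions
into common eigenspaces for the divided power Euler operators of order
less than $q=p^e$. We measure a rational function by the eigenspaces in
which it has a nonzero component. The main point is that if a product
of sparse polynomials is $\epsilon$-adically close to a function with
few components, then it agrees to twice that precision with another
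such function. This allows us to remove the cancellations in
(\ref{approx}) two terms at a time. We obtain an exact formula for $f$
(Theorem~\ref{structure}), from which the three theorems follow.

\bigskip

In \S 2 we fix our conventions and recall the role of logarithmic
derivatives in characteristic zero. The Euler operators are introduced
in \S 3, where we prove the statement about doubling the precision. In
\S 4 we apply it to sums of products, and in \S 5 we deduce Theorems~B
and~C. The last section contains the proof of Theorem~A and some
questions.

\section{Limits and logarithmic derivatives}

A circuit has addition and multiplication gates, and its inputs are
variables and constants. The edges may carry scalars, and the size is
the number of edges. In a circuit of bounded depth, layers of additions
and multiplications alternate, with an addition at the top. If
(\ref{approx}) comes from a depth four circuit of size $s$, then there
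are at most $s$ factors $g_{a,b}$, each with at most $s$ terms and of
degree at most $s$. The coefficients are often taken in $F(\epsilon)$,
which is a special case of our definition.

The difficulty in debordering is that the products in (\ref{approx})
may have poles in $\epsilon$ of very high order, which cancel in the
sum. Let us recall how this is handled in \cite{DDS} when $k=2$. After
dividing by one of the two products, we have to find $\phi\in F(x)$
from a relation
$$u=\prod_b g_b^{\pm 1}=1+\epsilon^m\phi+\cdots,$$
with $m\geq 1$. The logarithmic derivative gives
$$\sum_b\pm\frac{dg_b}{g_b}=\epsilon^m d\phi+\cdots.$$
When the $g_b$ have degree one, the Taylor expansion of the left-hand
side consists of sums of powers of linear forms, whose limits can be
computed. In characteristic zero, one then recovers $\phi$ by
integration. For larger $k$ one repeats the division and the
differentiation.

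\begin{example}
Suppose that $p=2$ and that $a\in F$ satisfies $a^4\neq a$. Then
$$(1+\epsilon x_1)(1+a\epsilon x_1)(1+(a+1)\epsilon x_1)
=1+(a^2+a+1)\epsilon^2x_1^2+(a^2+a)\epsilon^3x_1^3.$$
This product is not a square, but the coefficient $\phi$ of
$\epsilon^2$ has derivative zero. The logarithmic derivative has order
three in $\epsilon$, and its leading term is not related to $\phi$ by
integration.
\end{example}

We will keep the strategy of dividing and differentiating, but we will
need operators of higher order. The corresponding logarithmic
derivatives are no longer additive, and the next section provides a
substitute for additivity.

\section{Euler operators and weights}

In the rest of the paper $F$ has characteristic $p>0$. We put
$K=F((\epsilon))$ and $L=K(x)$, and we regard $F(x)$ as a subfield of
$L$. We fix $q=p^e$, with $e\geq 1$, and write
$x^q=(x_1^q,\ldots,x_n^q)$. The elements of $G=(\ZZ/q\ZZ)^n$ are
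represented by vectors with entries in $\{0,\ldots,q-1\}$. The field
$L$ is graded by $G$:
\begin{equation}\label{grading}
L=\bigoplus_{\alpha\in G}K(x^q)\,x^{\alpha}.
\end{equation}
We denote the components of $u\in L$ by $u_{\alpha}$, and we put
$\Supp(u)=\{\alpha\mid u_{\alpha}\neq 0\}$. If $u\in F(x)$, then
$u_{\alpha}\in F(x^q)x^{\alpha}$.

For $1\leq i\leq n$ and $0\leq j<q$, consider the divided power Euler
operator $\theta_{i,j}=x_i^j\partial_i^{[j]}$, given by
$$\theta_{i,j}(u)=\sum_{\alpha\in G}\binom{\alpha_i}{j}u_{\alpha}.$$
Thus (\ref{grading}) is the common eigenspace decomposition for these
operators. Such decompositions were established for arbitrary modules
over rings of divided power differential operators by Musta\c{t}\v{a}
\cite[Proposition~4.2]{Mus}; we only need the explicit case above. We
will often use the identity
\begin{equation}\label{detect}
\big(\theta_{i,\alpha_i}(u)\big)_{\alpha}=u_{\alpha}.
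\end{equation}
For $u\neq 0$ we put $\lambda_{i,j}(u)=\theta_{i,j}(u)/u$ and
$$\Lambda_i(u)=\sum_{j=0}^{q-1}\lambda_{i,j}(u)t^j
=\frac{1}{u}\sum_{\alpha\in G}u_{\alpha}(1+t)^{\alpha_i}\in L[t]/(t^q).$$
This has constant term $1$. Since $(1+t)^q=1$ in $L[t]/(t^q)$, we have
$\Lambda_i(uu')=\Lambda_i(u)\Lambda_i(u')$.

Fix a nonempty set $S\subset\NN^n$ with at most $s$ elements. In the
applications, it will contain the exponents of the monomials in
(\ref{approx}). For an integer $w\geq 0$, let $\Delta_w\subseteq G$ be
the set of classes of the vectors $b_1\sigma_1+\cdots+b_w\sigma_w$, with
$b_i\in\ZZ$ and $\sigma_i\in S$. These sets increase with $w$, starting
with $\Delta_0=\{0\}$. They are preserved by multiplication by
integers, and
\begin{equation}\label{count}
\Delta_w+\Delta_{w'}=\Delta_{w+w'},\qquad \#\Delta_w\leq (qs)^w.
\end{equation}
We say that $u\in L$ has \emph{weight at most $w$} if
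$\Supp(u)\subseteq\Delta_w$. Such elements form a $K(x^q)$-vector space
$V_w$, which is preserved by the $\theta_{i,j}$. We denote by
$\Gamma_w$ the subgroup of $L^{\times}$ generated by the nonzero
elements of $V_w$. For example, a nonzero product of polynomials with
exponents in $S$ lies in $\Gamma_1$.

\begin{lemma}\label{weights}
The following hold:
\begin{enumerate}
\item[i)] $V_w\cdot V_{w'}\subseteq V_{w+w'}$.
\item[ii)] If $u,g\in V_w$ and $g\neq 0$, then $u/g\in V_{pew}$.
\item[iii)] If $u\in\Gamma_w$, then $\lambda_{i,j}(u)\in V_{qpew}$ for
all $i$ and $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from (\ref{count}). We have
$\Supp(g^p)\subseteq p\cdot\Supp(g)$, so $V_w$ is closed under $p$th
powers. Since $g^{-q}\in V_0$, the formula
$$\frac{u}{g}=u\,g^{-q}\prod_{a=0}^{e-1}\big(g^{p^a}\big)^{p-1}$$
shows that $u/g$ has weight at most $w+e(p-1)w\leq pew$. For iii), note
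that the elements $1+\sum_{j\geq 1}c_jt^j$ of $L[t]/(t^q)$ with
$c_j\in V_{jpew}$ form a multiplicative group. By ii), this group
contains $\Lambda_i(g)$ for every nonzero $g\in V_w$, hence it contains
$\Lambda_i(u)$.
\end{proof}

Let $v$ be the $\epsilon$-adic valuation on $L$. Its valuation ring is
$R=F[[\epsilon]][x]_{(\epsilon)}$, and we write $\overline{u}\in F(x)$
for the residue of $u\in R$. For a real number $m>0$, we put
$I_m=\{u\in L\mid v(u)\geq m\}$. Since the $x^{\alpha}$ are linearly
independent over $F(x^q)$, we have
$$v(u)=\min_{\alpha\in G}v(u_{\alpha}).$$
It follows that $R$ and the ideals $I_m$ are graded, and that
$\Supp(\overline{u})\subseteq\Supp(u)$ for $u\in R$. Moreover,
$v(\theta_{i,j}(u))\geq v(u)$, so all $\lambda_{i,j}(u)$ lie in $R$.

The bound in Lemma~\ref{weights} iii) grows with $q$. The next result
gives a bound polynomial in $e$, up to an error that is quadratic in
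the terms of lower order. The proof takes logarithms after lifting to
characteristic zero. A lifting was used for a related purpose, to
repair the Jacobian criterion, in \cite{MSS}.

\begin{proposition}\label{logarithm}
Let $u\in\Gamma_w$, let $1\leq j<q$, and let $m>0$. If
$\lambda_{i,a}(u)\in I_m$ for $1\leq a<j$, then
$$\lambda_{i,j}(u)\in V_{w_1}+I_{2m},\qquad\text{where }\ w_1=2(pe)^2w.$$
\end{proposition}

\begin{proof}
After rounding up, we may assume that $m$ is an integer. Let $C$ be a
discrete valuation ring of characteristic zero with uniformizer $p$ and
residue field $F$ (see \cite[Theorem~29.1]{Mat}). Let $A_0$ be the
localization of $C[[\epsilon]][x^q]$ at the prime ideal $(p,\epsilon)$,
and consider the $G$-graded ring
$A=A_0[x]=\bigoplus_{\alpha}A_0x^{\alpha}$. It has no $p$-torsion, and
$A/pA=R$ as graded rings. Since $\epsilon$ is not a zero divisor on
$A/pA$, we have
\begin{equation}\label{saturated}
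\rho\in A[1/p],\quad \epsilon^{2m}\rho\in A\quad\Longrightarrow\quad
\rho\in A.
\end{equation}
For $M\in A[t]/(t^q)$ with constant term $1$, the usual series defines
$\log M\in A[1/p][t]/(t^q)$. Let us call $M$ \emph{good} if for every
$\alpha\notin\Delta_{w_1}$, the component of degree $\alpha$ of every
coefficient of $\log M$ lies in $pA$. The good elements form a group.
This group contains every $M$ with constant term $1$ that is congruent
to $1$ modulo $p$, since $\ord_p(p^b/b)\geq 1$ for $b\geq 1$.

We claim that $\Lambda_i(g)$ has a good lift for every nonzero
$g\in V_w$. By Lemma~\ref{weights} ii), it has a lift of the form
$M=1+\sum_{\gamma\in\Delta_{pew}}z_{\gamma}$, where $z_{\gamma}$ is
divisible by $t$ and has homogeneous coefficients of degree $\gamma$.
We have
$$\log M=\sum_{\beta}(-1)^{|\beta|-1}
\frac{(|\beta|-1)!}{\prod_{\gamma}\beta_{\gamma}!}
\prod_{\gamma}z_{\gamma}^{\beta_{\gamma}},$$
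where $\beta=(\beta_{\gamma})$ runs over the families of nonnegative
integers whose sum $|\beta|$ satisfies $1\leq|\beta|<q$. Fix such a
family, and let $\nu$ be the number of its nonzero entries. If
$\kappa(b)$ is the sum of the digits of $b$ in base $p$, then Legendre's
formula says that $\ord_p(b!)=(b-\kappa(b))/(p-1)$. Hence the $p$-adic
order of the numerical coefficient above is
$$\frac{\sum_{\gamma}\kappa(\beta_{\gamma})-\kappa(|\beta|)}{p-1}
-\ord_p|\beta|\ \geq\ \frac{\nu}{p-1}-e-(e-1).$$
This is at least $1$ if $\nu\geq 2e(p-1)$. If $\nu<2e(p-1)$, then the
term is homogeneous of degree
$\sum_{\gamma}\beta_{\gamma}\gamma\in\Delta_{\nu pew}\subseteq\Delta_{w_1}$.
This proves the claim.

Since $\Lambda_i$ is multiplicative, $\Lambda_i(u)$ has a good lift.
Therefore all its lifts with constant term $1$ are good. Choose a lift
$1+\sum_{a\geq 1}\mu_at^a$ such that $\mu_a\in\epsilon^mA$ for
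$1\leq a<j$. The coefficient of $t^j$ in its logarithm is
$\mu_j+\epsilon^{2m}\rho$, for some $\rho\in A[1/p]$. If
$\alpha\notin\Delta_{w_1}$, then
$$(\mu_j)_{\alpha}+\epsilon^{2m}\rho_{\alpha}\in pA,$$
and (\ref{saturated}) gives $\rho_{\alpha}\in A$. Reducing modulo $p$,
we conclude that $\lambda_{i,j}(u)_{\alpha}\in I_{2m}$.
\end{proof}

From now on we put $\ell=3(pe)^2$. For $m>0$, we say that
$u\in L^{\times}$ is \emph{$(w,m)$-sparse} if there is $\psi\in V_w$
such that
$$v(u-\psi)\geq v(u)+m.$$
In this case $\psi\neq 0$ and $u/\psi\in 1+I_m$. The property is
preserved if we increase $w$ or decrease $m$.

\begin{corollary}\label{doubling}
If $u\in\Gamma_w$ is $(w,m)$-sparse, then it is $(\ell w,2m)$-sparse.
\end{corollary}

\begin{proof}
Let $\psi$ be as above, so that $u'=u/\psi$ lies in
$\Gamma_w\cap(1+I_m)$. For $j\geq 1$ we have $\theta_{i,j}(1)=0$, hence
$\lambda_{i,j}(u')\in I_m$. Therefore
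$$\theta_{i,j}(u')=u'\lambda_{i,j}(u')\equiv\lambda_{i,j}(u')
\pmod{I_{2m}},$$
and Proposition~\ref{logarithm} shows that
$\theta_{i,j}(u')\in V_{w_1}+I_{2m}$ for all $i$ and all $j\geq 1$. If
$\alpha\notin\Delta_{w_1}$, then $\alpha_i\neq 0$ for some $i$, and
(\ref{detect}) gives $u'_{\alpha}\in I_{2m}$. Thus $u'$ is congruent
modulo $I_{2m}$ to some $\psi'\in V_{w_1}$. We have
$v(u-\psi\psi')\geq v(u)+2m$, and $\psi\psi'$ has weight at most
$w+w_1\leq\ell w$.
\end{proof}

\section{Cancellation in sums of products}

We now show that if a sum of elements of $\Gamma_w$ is much smaller
than its largest term, then the ratio of two of the terms is close to
an element of small weight. For sums that vanish exactly, the induction
below follows a standard method for unit equations in positive
characteristic, in which one divides by one term and differentiates
(see, for example, \cite{DM}). In our setting each step loses
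precision, and Corollary~\ref{doubling} is used to recover it.

\begin{proposition}\label{pair}
Let $T_1,\ldots,T_k\in\Gamma_w$, with $k\geq 1$, and let $m>0$. If
$$v(T_1+\cdots+T_k)\geq m+\min_a v(T_a),$$
then there are $a\neq b$ such that $T_a/T_b$ is
$(\ell^{4k}w,m)$-sparse.
\end{proposition}

\begin{proof}
After reordering the terms and dividing by one of least valuation, we
may assume that $T_1=1$, that all $T_a$ lie in $R$, and that
$\sum_aT_a\in I_m$. This is impossible if $k=1$. If $k=2$, then
$T_2\equiv-1$ modulo $I_m$, and we are done. Suppose that $k\geq 3$ and
that the proposition holds for fewer terms, for all $w$ and $m$. By two
applications of Corollary~\ref{doubling}, it is enough to find a ratio
that is $(\ell^{4k-2}w,m/4)$-sparse.

\noindent{\bf Case 1}. Suppose that $v(T_a)\geq m/4$ for some $a$. The
other terms include $T_1$, and their sum lies in $I_{m/4}$. By
induction, the ratio of two of them is $(\ell^{4k-4}w,m/4)$-sparse.

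\noindent{\bf Case 2}. Suppose that $\lambda_{i,j}(T_a)\in I_{m/2}$ for
all $a$, all $i$, and all $j\geq 1$. By (\ref{detect}), we have
$v((T_2)_{\alpha})\geq v(T_2)+m/2$ for every $\alpha\neq 0$. Hence
$T_2/T_1=T_2$ is $(0,m/2)$-sparse.

\noindent{\bf Case 3}. In the remaining case we have $v(T_a)<m/4$ for
all $a$, and we can choose $a_0$, $i$, and $j\geq 1$ such that
$v(\lambda_{i,j}(T_{a_0}))<m/2$. We make this choice with $j$ as small
as possible. By Proposition~\ref{logarithm}, applied with $m/2$, there
are $B_a\in V_{\ell w}$ such that
$$B_a\equiv\lambda_{i,j}(T_a)\pmod{I_m}.$$
Since $T_1=1$, we may take $B_1=0$. Applying $\theta_{i,j}$ to
$\sum_aT_a$, we obtain
$$\sum_{a=2}^kB_aT_a\in I_m,\qquad\text{while}\qquad
v(B_{a_0}T_{a_0})<\frac{3m}{4}.$$
The nonzero terms of this sum lie in $\Gamma_{\ell w}$, and there are at
most $k-1$ of them. By induction, there are two such terms whose ratio
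$B_aT_a/(B_bT_b)$ is $(\ell^{4k-3}w,m/4)$-sparse. By
Lemma~\ref{weights}, the element $B_b/B_a$ has weight at most
$pe\ell w$. Since $\ell^{4k-3}+pe\ell\leq\ell^{4k-2}$, we conclude that
$T_a/T_b$ is $(\ell^{4k-2}w,m/4)$-sparse.
\end{proof}

\begin{corollary}\label{exact}
Let $T_1,\ldots,T_k\in\Gamma_w\cap F(x)$ have sum zero, with $k\geq 1$.
\begin{enumerate}
\item[i)] There are $a\neq b$ such that $T_a/T_b$ has weight at most
$\ell^{4k}w$.
\item[ii)] The terms can be partitioned into sets with sum zero, such
that the ratio of any two terms in the same set has weight bounded in
terms of $q$, $k$, and $w$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $w'=\ell^{4k}w$. Proposition~\ref{pair}, with $m=1$, gives $a\neq b$
and $\psi\in V_{w'}$ such that $T_a/T_b\equiv\psi$ modulo $I_1$. Hence
$T_a/T_b=\overline{\psi}$, which proves i).

We prove ii) by induction on $k$. If $T_a+T_b=0$, we take these two
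terms as one set, and apply the inductive hypothesis to the remaining
terms, if there are any. Otherwise
$T'=T_a+T_b=(1+\overline{\psi})T_b$ lies in $\Gamma_{w'}\cap F(x)$. We
apply the inductive hypothesis to $T'$ and the other $k-2$ terms, and
then replace $T'$ in its set by $T_a$ and $T_b$. By
Lemma~\ref{weights}, both $T_a/T'$ and $T_b/T'$ have weight at most
$pew'$, and the same lemma bounds the weights of all the required
ratios.
\end{proof}

We can now describe the limit of a sum of products.

\begin{theorem}\label{structure}
Let $w\geq 1$, and let $T_1,\ldots,T_k\in\Gamma_w$ have valuation zero.
Suppose that $c_1,\ldots,c_k\in K$ are such that $\sum_ac_aT_a$ lies in
$R$, and let $f$ be its residue. Then
\begin{equation}\label{formula}
f=\sum_{a=1}^k\phi_a\overline{T}_a
\end{equation}
for some $\phi_1,\ldots,\phi_k\in F(x)$ of weight at most
$\ell^{3k^2}w$.
\end{theorem}

\begin{proof}
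Consider a sum $\sum_{a\in J}\Phi_aT_a$ that lies in $R$ and has residue
$f$, where $J\subseteq\{1,\ldots,k\}$ and the $\Phi_a$ are nonzero
elements of $V_{w'}$, for some $w'\geq w$. We start with such a sum for
$w'=w$, given by the nonzero $c_a$. If all $\Phi_a$ lie in $R$, then we
take residues and obtain (\ref{formula}), with $\phi_a$ of weight at
most $w'$.

Otherwise, put $U_a=\Phi_aT_a\in\Gamma_{w'}$, and let
$m=-\min_av(U_a)>0$ and $r=\#J$. By Proposition~\ref{pair} and
Corollary~\ref{doubling}, we have $r\geq 2$, and there are distinct
$a,b\in J$ such that $U_a/U_b$ is $(\ell^{4r+1}w',2m)$-sparse. Thus
there is $\psi$ of weight at most $\ell^{4r+1}w'$ such that
$$v(U_a-\psi U_b)\geq v(U_a)+2m>0.$$
We remove $a$ from $J$ and replace $\Phi_b$ by $(1+\psi)\Phi_b$. If this
element is zero, we remove $b$ as well. The new sum lies in $R$ and has
residue $f$. It has fewer terms, and its coefficients have weight at
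most $\ell^{4r+2}w'$.

We repeat this step until all coefficients lie in $R$. The theorem
follows, since
$$\sum_{r=2}^k(4r+2)=2k^2+4k-6\leq 3k^2.\qedhere$$
\end{proof}

\begin{remark}\label{application}
Suppose that we are given (\ref{approx}), and that $S$ contains the
exponents of all monomials in the $g_{a,b}$. We discard the products
that are zero. By taking a power of $\epsilon$ out of each factor, we
write the sum as $\sum_ac_aT_a$, where $c_a\in K$ and each $T_a$ is a
product of polynomials of valuation zero with exponents in $S$.
Theorem~\ref{structure} then applies with $w=1$, \emph{for every choice
of} $q$. Each $\overline{T}_a$ is the product of the residues of the
rescaled $g_{a,b}$. In particular, $f$ is a sum of at most $k$ elements
of $\Gamma_{w}\cap F(x)$, for $w=\ell^{3k^2}$.
\end{remark}

\section{The hierarchy theorem and circuits of constant depth}

For Theorem~B, it is enough to use (\ref{formula}) with the smallest
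possible value of $q$.

\begin{proof}[Proof of Theorem B]
We have $n=(k+1)m$ variables. Take $q=p$, and let $S$ consist of the
exponents in the given approximation, together with $0$ and the $n$
unit vectors. The polynomials $P_a=\prod_b(1+x_{a,b})$ lie in
$\Gamma_1$. By Remark~\ref{application}, there is a relation
$$P_1+\cdots+P_{k+1}+U_1+\cdots+U_r=0,$$
with $r\leq k$ and $U_b\in\Gamma_w\cap F(x)$, where $w$ depends only on
$p$ and $k$.

Partition these terms as in Corollary~\ref{exact} ii). Every set in the
partition has at least two terms. Since $r<k+1$, some set contains two
terms $P_a$ and $P_{a'}$ with $a\neq a'$. Hence $P_a/P_{a'}$ has weight
at most $c$, where $c\geq 1$ depends only on $p$ and $k$. On the other
hand,
$$\frac{P_a}{P_{a'}}=P_{a'}^{-p}\prod_{b=1}^m(1+x_{a,b})(1+x_{a',b})^{p-1}.$$
The first factor lies in $V_0$. The product has exactly $(2p)^m$ terms,
and all its exponents are less than $p$. Therefore $\Supp(P_a/P_{a'})$
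has $(2p)^m$ elements, and (\ref{count}) gives
$$(2p)^m\leq\big(p(s+n+1)\big)^c.$$
For large $m$, this implies $s\geq 2^{m/c}$.
\end{proof}

The coefficients $\phi_a$ in (\ref{formula}) have few components, but we
have no bound for the complexity of each component. When $q$ is larger
than the degree of $f$, we can avoid this problem by specializing.

\begin{proof}[Proof of Theorem C]
We may assume that $n\leq s$. Let $q=p^e$ be the least power of $p$
larger than $s^2$, so that $q>\deg f$ and $e\leq 1+2\log_ps$. By
Remark~\ref{application}, for $w=\ell^{3k^2}$ we can write
$$f=\sum_a\sum_{\alpha\in\Delta_w}c_{a,\alpha}(x^q)\,x^{\alpha}\,
\overline{T}_a,$$
where the $c_{a,\alpha}$ are rational functions over $F$. Since $F$ is
infinite, there is $\xi\in F^n$ such that they are all defined at
$\xi^q=(\xi_1^q,\ldots,\xi_n^q)$. Consider the polynomial
$$H=\sum_a\sum_{\alpha\in\Delta_w}c_{a,\alpha}(\xi^q)\,x^{\alpha}\,
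\overline{T}_a.$$
In the local ring at $\xi$, the difference $f-H$ lies in the ideal
generated by the elements $x_i^q-\xi_i^q=(x_i-\xi_i)^q$. Since
$\deg f<q$, it follows that $f$ is the sum of the coefficients of
$1,z,\ldots,z^{q-1}$ in $H(\xi+z(x-\xi))$, where $z$ is a new variable.

This polynomial has degree at most $N=nq+s^2$ in $z$. By interpolation,
$f$ is an $F$-linear combination of its values at $N+1$ distinct
elements $z\in F$. Hence $f$ is a linear combination of at most
$(N+1)k(qs)^w$ products. Each of these is obtained from some
$x^{\alpha}\overline{T}_a$ by substituting affine linear forms for the
variables, and it has a $\Pi\Sigma\Pi\Sigma$ circuit of size polynomial
in $q$ and $s$. If the $g_{a,b}$ have degree at most one, then it is a
product of affine linear forms. Since $q\leq ps^2$ and
$w=(3p^2e^2)^{3k^2}$, we get the asserted size.
\end{proof}

\section{Limits of bounded individual degree}

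To get a polynomial bound we have to keep $q$ bounded, and so we can no
longer recover $f$ from a single Taylor expansion. We will instead move
from a fixed point to the point $x$, one coordinate at a time, keeping
track of a polynomial amount of data.

Suppose that $F$ is infinite. We fix $d\geq 1$, we let $r$ be the least
power of $p$ larger than $d$, and we take $q=r^2$. For a polynomial $h$,
let $h_{[i,b]}$ be the sum of those terms of $h$ in which $x_i$ has
exponent $b$. Given $\Delta\subseteq(\ZZ/r\ZZ)^n$, we say that $h$ is
\emph{$\Delta$-admissible} if it has individual degree at most $d$ and,
for all $i$ and $b$, the exponent of every monomial in
$h^{r-1}h_{[i,b]}$ lies in $\Delta$ modulo $r$.

\begin{proposition}\label{pieces}
If $f\in F[x]$ has individual degree at most $d$ and has a
$(k,s)$-approximation, then $f$ is a sum of at most $k$ polynomials in
$F[x]$ that are $\Delta$-admissible, for a set $\Delta$ with
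$\#\Delta\leq(qs)^c$. Here $c$ depends only on $p$, $k$, and $d$.
\end{proposition}

\begin{proof}
In this proof, ``bounded'' means bounded in terms of $p$, $k$, and $d$.
By Remark~\ref{application}, we can write $f=\sum_aU_a$, with at most
$k$ terms, where $U_a\in\Gamma_w\cap F(x)$ and $w$ is bounded.

We first arrange that
\begin{equation}\label{vanishing}
\theta_{i,j}(U_a)=0\qquad\text{for all }a\text{ and }i,
\text{ and for }d<j<q.
\end{equation}
Suppose that this fails for some $a$, $i$, and $j$. Since
$\theta_{i,j}(f)=0$, we have a relation
$\sum_a\lambda_{i,j}(U_a)U_a=0$ in which not all terms are zero. By
Lemma~\ref{weights} iii), the coefficients $\lambda_{i,j}(U_a)$ have
bounded weight. Applying Corollary~\ref{exact} i) to the nonzero terms,
and then Lemma~\ref{weights} i) and ii), we find $a\neq b$ such that
$U_a/U_b$ has bounded weight. Therefore $U_a+U_b=(1+U_a/U_b)U_b$ is
either zero or an element of $\Gamma_{w'}\cap F(x)$, with $w'$ bounded.
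This reduces the number of terms. After at most $k-1$ such steps
(\ref{vanishing}) holds, and $w$ is still bounded.

It follows from (\ref{vanishing}) and (\ref{detect}) that
$\Supp(U_a)\subseteq\{0,\ldots,d\}^n$. If $X=(X_1,\ldots,X_n)$ are new
variables, we can thus write
$$U_a=H_a(x^q,x),\qquad H_a\in F(X)[x],$$
where $H_a$ has individual degree at most $d$ in $x$. Comparing
components, we see that $\sum_aH_a=f$ in $F(X)[x]$.

Let $\Delta$ be the image of $\Delta_{qpew}$ in $(\ZZ/r\ZZ)^n$. We claim
that $H_a$ is $\Delta$-admissible, as a polynomial over $F(X)$. Fix $i$
and $b$, and put $Q=H_a^{r-1}(H_a)_{[i,b]}$. Every integer-valued
function of $\alpha_i\in\{0,\ldots,d\}$ is an integer linear combination
of the functions $\binom{\alpha_i}{j}$, with $0\leq j\leq d$. Hence
$$\frac{Q(x^q,x)}{U_a^r}=\frac{(H_a)_{[i,b]}(x^q,x)}{U_a}$$
is an integer linear combination of the $\lambda_{i,j}(U_a)$, and it has
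weight at most $qpew$. Since $\Supp(U_a^r)\subseteq rG$, every element
of $\Supp(Q(x^q,x))$ lies in $\Delta$ modulo $r$. Now $Q$ has individual
degree at most $rd<q$, so this support is exactly the set of exponents
of the monomials in $Q$. This proves the claim.

Finally, choose $\eta\in F^n$ at which all coefficients of all $H_a$ are
defined. The polynomials $H_a(\eta,x)$ are $\Delta$-admissible, and
their sum is $f$.
\end{proof}

\begin{proposition}\label{evaluation}
Every $\Delta$-admissible nonzero polynomial $h\in F[x]$ has a circuit
of size $O(n^4(\#\Delta)^r)$, where the implied constant depends only on
$r$.
\end{proposition}

\begin{proof}
We work in the group algebra of $(\ZZ/r\ZZ)^n$ over $F(x)$,
$$B=F(x)[y_1,\ldots,y_n]/(y_1^r-1,\ldots,y_n^r-1).$$
For $\rho\in B$ and $b\in\ZZ/r\ZZ$, let $\rho_{[i,b]}$ be the sum of the
terms of $\rho$ in which $y_i$ has exponent $b$, and let
$\rho(1)\in F(x)$ be the sum of all coefficients of $\rho$. We have
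$\rho^r=\rho(1)^r$. Hence if $\rho(1)\neq 0$, then $\rho$ is invertible,
with inverse $\rho(1)^{-r}\rho^{r-1}$.

For $z\in F(x)^n$ and a polynomial $g$ over $F$, put
$g^z=g(z_1y_1,\ldots,z_ny_n)\in B$. If $h(z)\neq 0$, then $h^z$ is
invertible, and for $1\leq i\leq n$ and $0\leq b<r$ we define
$$\omega^z_{i,b}=\frac{(h^z)_{[i,b]}}{h^z}
=h(z)^{-r}\big(h^{r-1}h_{[i,b]}\big)^z.$$
The second equality holds because $d<r$. Since $h$ is
$\Delta$-admissible, $\omega^z_{i,b}$ involves only monomials with
exponents in $\Delta$. The \emph{data at $z$} consist of the value
$h(z)$ and of the coefficients of these monomials in all the
$\omega^z_{i,b}$.

Suppose that $z'$ is obtained from $z$ by multiplying the $i$th
coordinate by $\tau\in F(x)$, and that $h(z')\neq 0$. Then
$$h^{z'}=\rho\,h^z,\qquad\text{where }\ \rho=\sum_{b=0}^d\tau^b
\omega^z_{i,b}.$$
We deduce that $h(z')=\rho(1)h(z)$. Moreover, for every $j$ and $b$ we
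have $(\rho h^z)_{[j,b]}=\sum_a\rho_{[j,b-a]}(h^z)_{[j,a]}$, and
therefore
\begin{equation}\label{update}
\omega^{z'}_{j,b}=\rho(1)^{-r}\,\rho^{r-1}\sum_{a=0}^{r-1}
\rho_{[j,b-a]}\,\omega^z_{j,a}.
\end{equation}
Up to the scalar $\rho(1)^{-r}$, the right-hand side is a sum of $r$
products, each of $r$ elements with exponents in $\Delta$. We expand
these products and keep only the coefficients indexed by $\Delta$. We
know in advance that the other coefficients of (\ref{update}) vanish.
Thus the data at $z'$ are obtained from $\tau$ and the data at $z$ by
$O(n(\#\Delta)^r)$ arithmetic operations, and the only divisions are by
$\rho(1)$.

Choose $\xi\in(F^{\times})^n$ with $h(\xi)\neq 0$, and consider the
points
$$z^{(i)}=(x_1,\ldots,x_i,\xi_{i+1},\ldots,\xi_n),\qquad 0\leq i\leq n.$$
Each $h(z^{(i)})$ is nonzero, since its value at $x=\xi$ is $h(\xi)$.
The data at $z^{(0)}$ are constants in $F$. We pass from $z^{(i-1)}$ to
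$z^{(i)}$ by taking $\tau=x_i/\xi_i$. After $n$ steps we have computed
$h=h(z^{(n)})$, using $O(n^2(\#\Delta)^r)$ operations.

We only divide by the functions $h(z^{(i)})/h(z^{(i-1)})$, which take
the value $1$ at $\xi$. Hence the divisions can be removed by Strassen's
method \cite{Str}: we expand every intermediate result as a power series
in $x-\xi$, and compute its homogeneous parts of degree at most $nd$.
This replaces each operation by $O((nd)^2)$ additions and
multiplications. Since $\deg h\leq nd$, the sum of the homogeneous parts
of the output is $h$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Write $f$ as in Proposition~\ref{pieces}, and apply
Proposition~\ref{evaluation} to each nonzero summand. We obtain a
circuit of size $O(kn^4(qs)^{cr})$. Since $q$ and $r$ depend only on $p$
and $d$, and since $s\geq 2$, this gives the required bound after
enlarging $c$.
\end{proof}

\begin{remark}
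The proofs of Theorems~A and~B use only that the factors $g_{a,b}$ have
bounded weight for one fixed value of $q$. If $g\in V_1$, then every
power of $g$ has weight at most $e(p-1)$, as one sees by expanding the
exponent in base $p$. Therefore both theorems remain true if each factor
is a sum of any number of powers of polynomials, as long as these
polynomials involve at most $s$ monomials in all.
\end{remark}

\begin{example}\label{sharp}
We use the construction from \cite{Kum} to show that the exponent in
Theorem~A must grow with $d$. Suppose that $F$ is algebraically closed,
and let $d=p^e-1$. If $g_1,\ldots,g_N$ are linear forms, then
$$\epsilon^{-d}\Big(1-\prod_{a=1}^N\prod_{\zeta^d=1}
(1-\zeta\epsilon g_a)\Big)\in\sum_{a=1}^Ng_a^d+\epsilon F[\epsilon][x].$$
Thus every element in the span $W$ of the $d$th powers of linear forms
has a $(2,n+1)$-approximation. The space $W$ contains all monomials of
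degree $d$ whose multinomial coefficient is nonzero modulo $p$. In
particular, it contains the $n^e$ distinct monomials
$\prod_{j=0}^{e-1}x_{i_j}^{(p-1)p^j}$. By a dimension count, a general
element of $W$ needs circuits of size $\Omega(n^e)$.

In characteristic zero, the same formula applies for every $d$, and the
powers of linear forms span all forms of degree $d$. Hence every
multilinear form has a $(2,n+1)$-approximation, and there is no bound as
in Theorem~A that is independent of the number of factors.
\end{example}

\bigskip

The approximations in Example~\ref{sharp} have many factors, so they do
not rule out bounds in terms of the size of the circuit. This leaves the
following two questions.

\begin{question}
For fixed $p$ and $k$, does the limit of a depth four circuit of size
$s$ and top fan-in $k$ always have a circuit of size polynomial in $s$?
For unbounded individual degree, we do not know this even in depth
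three.
\end{question}

\begin{question}
Do Theorems~A and~B hold in characteristic zero, if $s$ is taken to be
the size of the circuit? Our arguments depend on
Lemma~\ref{weights} ii), which comes from the Frobenius morphism.
\end{question}

\begin{thebibliography}{MSS}

\bibitem[Bur]{Bur}
P.~B\"urgisser, The complexity of factors of multivariate polynomials,
Found. Comput. Math. \textbf{4} (2004), 369--396.

\bibitem[DM]{DM}
H.~Derksen and D.~Masser, Linear equations over multiplicative groups,
recurrences, and mixing I, Proc. London Math. Soc. \textbf{104} (2012),
1045--1083.

\bibitem[DDS]{DDS}
P.~Dutta, P.~Dwivedi and N.~Saxena, Demystifying the border of depth-3
algebraic circuits, Proc. 62nd IEEE Symposium on Foundations of Computer
Science (FOCS 2021).

\bibitem[DL]{DL}
P.~Dutta and V.~Lysikov, Recent advances in debordering methods,
preprint, 2025.

\bibitem[DS]{DS}
P.~Dutta and N.~Saxena, Separated borders: exponential-gap
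fanin-hierarchy theorem for approximative depth-3 circuits, Proc. 63rd
IEEE Symposium on Foundations of Computer Science (FOCS 2022).

\bibitem[Kum]{Kum}
M.~Kumar, On the power of border of depth-3 arithmetic circuits, ACM
Trans. Comput. Theory \textbf{12} (2020), Article 5.

\bibitem[Mat]{Mat}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University
Press, 1986.

\bibitem[MSS]{MSS}
J.~Mittmann, N.~Saxena and P.~Scheiblechner, Algebraic independence in
positive characteristic: a $p$-adic calculus, Trans. Amer. Math. Soc.
\textbf{366} (2014), 3425--3450.

\bibitem[MS]{MS}
K.~Mulmuley and M.~Sohoni, Geometric complexity theory I: an approach to
the P vs.\ NP and related problems, SIAM J. Comput. \textbf{31} (2001),
496--526.

\bibitem[Mus]{Mus}
M.~Musta\c{t}\v{a}, Bernstein-Sato polynomials in positive
characteristic, J. Algebra \textbf{321} (2009), 128--151.

\bibitem[Orz]{Orz}
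I.~Orzel, Computing the elementary symmetric polynomials in positive
characteristics, preprint, 2025.

\bibitem[Str]{Str}
V.~Strassen, Vermeidung von Divisionen, J. Reine Angew. Math.
\textbf{264} (1973), 184--202.

\end{thebibliography}

\end{document}
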